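\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\An}{\mathbf{A}}
\newcommand{\Bn}{\mathbf{B}}
\newcommand{\En}{\mathbf{E}}
\newcommand{\Gn}{\mathbf{G}}
\newcommand{\Tn}{\mathbf{T}}
\newcommand{\Vn}{\mathbf{V}}
\newcommand{\Wn}{\mathbf{W}}
\newcommand{\Xn}{\mathbf{X}}
\newcommand{\Zn}{\mathbf{Z}}
\newcommand{\bn}{\mathbf{b}}
\newcommand{\en}{\mathbf{e}_3}
\newcommand{\gn}{\mathbf{g}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pn}{\mathbf{p}}
\newcommand{\vn}{\mathbf{v}}
\newcommand{\wn}{\mathbf{w}}
\newcommand{\zn}{\mathbf{z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
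\newtheorem{remark}{Remark}

\title[Asymptotics of self-similar solutions of LIA]{Self-similar solutions of the Localized Induction Approximation: a short proof of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Binormal flow; vortex filament; self-similar solutions; averaging}
\thanks{\textit{Mathematics Subject Classification.} 35Q35, 34E05.}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem of Guti\'errez and Vega \cite[Theorem~1]{GV}\footnote{All statements and numbering quoted from \cite{GV} are those of the arXiv version.} on the shape at infinity of the rotating self-similar solutions of the \emph{binormal flow}
\begin{equation}\label{lia}
 \Xn_t=\Xn_s\times\Xn_{ss},
\end{equation}
where $s$ is arclength on the curve $\Xn(\cdot,t)\subset\R^3$. This equation, the \emph{Localized Induction Approximation} (LIA), goes back to Da Rios \cite{Da} and to Arms and Hama \cite{AH} as a model for a thin vortex tube. The theorem consists of three asymptotic expansions and a rigidity statement. We obtain the expansions with the same constants and error terms as in \cite{GV}. The rigidity statement is false in the form given there. We construct counterexamples, and we prove it under one further hypothesis, which is necessary.

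The solutions in question are
\[
 \Xn(s,t)=e^{\frac{\A}{2}\log t}\sqrt t\,\Gn(s/\sqrt t),
 \qquad
 \A=\begin{pmatrix}0&-a&0\\ a&0&0\\ 0&0&0\end{pmatrix},\quad a\in\R,
\]
where $\Gn$ solves
\begin{equation}\label{ode}
 \Gn''=\tfrac12(\I+\A)\Gn\times\Gn'
\end{equation}
with initial data such that
\begin{equation}\label{norm}
 |\Gn'(0)|=1,\qquad (\I+\A)\Gn(0)\cdot\Gn'(0)=0.
\end{equation}
We call such a $\Gn$ a \emph{profile}. The second condition in \eqref{norm} is the standing convention of \cite[Remark~2]{GV}, and it can always be arranged by a translation in $s$. We write $\Tn=\Gn'$ for the tangent, $c=|\Tn'|$ for the curvature, and $\nn$, $\bn$ for the normal and the binormal where $c\neq0$.

The behaviour of $\Gn$ at infinity determines the singularity of $\Xn$ at $t=0$, typically a corner if $a=0$ and a pair of logarithmic spirals if $a\neq0$. It is described as follows.

\begin{theorem}\label{main}
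Let $\Gn$ be a profile. The limits $c_{\pm\infty}=\lim_{s\to\pm\infty}c(s)$ exist, and there are unique unit vectors $\Bn^\pm$ such that, with $\An^\pm=(\I+\A)^{-1}\Bn^\pm$, the following hold as $s\to\pm\infty$.
\begin{itemize}
\item[\it i)]
$\displaystyle
 \Gn(s)=s\,e^{\A\log|s|}\An^\pm
 +\frac{e^{\A\log|s|}}{s}\{2c_{\pm\infty}^2\Bn^\pm-\A\Bn^\pm\times\Bn^\pm\}
 -4\,\frac{c_{\pm\infty}\nn}{s^2}+O\Big(\frac1{|s|^3}\Big).$
\smallskip
\item[\it ii)]
$\displaystyle
 \Tn(s)=e^{\A\log|s|}\Bn^\pm-2\,\frac{c_{\pm\infty}\bn}{s}+O\Big(\frac1{s^2}\Big).$
\smallskip
\item[\it iii)] There are unique $\Vn^\pm\in\C^3$ such that
\[
 c_{\pm\infty}(\nn-i\bn)(s)=e^{i\phi(s)}e^{\A\log|s|}\Vn^\pm+O\Big(\frac1{|s|}\Big).
\]
They satisfy $\Bn^\pm\times\Vn^\pm=i\Vn^\pm$ and $|\Vn^\pm|^2=2c_{\pm\infty}^2$. If $a\neq0$ and $|B_3^\pm|\neq1$, then for some $a_\pm\in[0,2\pi)$
\begin{equation}\label{Vform}
 \Vn^\pm=\frac{b_\pm e^{ia_\pm}}{|\A\Bn^\pm|^2}\{\A\Bn^\pm\times\Bn^\pm-i\A\Bn^\pm\}.
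\end{equation}
\item[\it iv)] If $|B_3^\pm|=1$ and $c_{\pm\infty}=0$ at one of the two ends, then $\Gn$ is one of the lines $(0,0,s)$, $(0,0,-s)$.
\end{itemize}
Here $\phi(s)=s^2/4-\gamma_\pm\log|s|$,
\begin{gather*}
 \alpha=-aT_3(0)-\tfrac14|(\I+\A)\Gn(0)|^2,\qquad
 \gamma_\pm=3aB_3^\pm+\alpha,\qquad
 c_{\pm\infty}^2=-aB_3^\pm-\alpha,\\
 b_\pm^2=a^2(-aB_3^\pm-\alpha)(1-(B_3^\pm)^2),\qquad b_\pm\ge0,
\end{gather*}
and $c_{\pm\infty}\nn$, $c_{\pm\infty}\bn$ are read as $\mathbf 0$ when $c_{\pm\infty}=0$.
\end{theorem}

\begin{remark}
Parts \emph{(i)} and \emph{(ii)} are those of \cite{GV}. Part \emph{(iii)} is stated there only for $a\neq0$, $|B_3^\pm|\neq1$ and $c_{\pm\infty}\neq0$, in the form \eqref{Vform}. Part \emph{(iv)} is stated there for $a\neq0$ without the hypothesis $c_{\pm\infty}=0$. Proposition~\ref{counter} below shows that this hypothesis cannot be omitted.
\end{remark}

The same method gives the converse. The next result contains \cite[Theorem~2]{GV}, which treats data of the form \eqref{Vform} and asserts uniqueness when $b_+>0$.

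\begin{theorem}\label{converse}
Let $a\in\R$, let $\Bn$ be a unit vector, and let $\Vn\in\C^3$ satisfy $\Bn\times\Vn=i\Vn$. Then there is exactly one profile with $\Bn^+=\Bn$ and $\Vn^+=\Vn$. The same is true at $-\infty$.
\end{theorem}

For $a=0$ the expansions are due to Guti\'errez, Rivas and Vega \cite{GRV}, who solved a linear equation by Fourier integrals; see also the account in \cite{DMV}. For general $a$, the proof in \cite{GV} passes through the Hasimoto transformation \cite{Has} to a self-similar cubic Schr\"odinger equation. An associated real system is rescaled, diagonalised and solved by successive approximations. This yields expansions of the curvature and the torsion, which are then carried back to the curve through the Frenet frame. Later Gamayun and Lisovyy \cite{GL} showed that $aG_3$ solves the $\sigma$-form of Painlev\'e~IV. From the isomonodromy results of Kitaev and Kapaev they derived the asymptotics of the curvature and the torsion, using \cite[Theorem~1]{GV} to exclude one type of behaviour. They also found connection formulae between the two ends, which we do not consider.

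Our proof needs neither reduction, and it treats the degenerate values of $a$, $B_3^\pm$ and $c_{\pm\infty}$ together with the rest. It rests on the vector
\[
 \Zn=\Tn'-i\,\Tn\times\Tn',
\]
which equals $c(\nn-i\bn)$ but is smooth also where $c$ vanishes. This vector solves
\[
 \Zn'=\frac{is}{2}\,\Zn+\Phi(\Tn),
\]
with $\Phi$ a quadratic polynomial. One integration by parts gives \emph{(ii)}. Inserting \emph{(ii)} in $\Phi$ produces a single linear equation for $\Zn$ with an integrable error, namely \eqref{master} below. Integrating that equation against $s^{-3}$ gives \emph{(i)}, and integrating it against $e^{-i\phi}$ gives \emph{(iii)}.

Several ingredients come from \cite{GV}: the identities \eqref{id1} and \eqref{id2}, the integral formula \eqref{gint}, the use of $c(\nn-i\bn)$ as asymptotic datum, and the compactness scheme for existence in Theorem~\ref{converse}. Moreover, the third component of the equation for $\Zn$ is a complex form of the system for $(y,h)$ studied there. Integration by parts against a quadratic phase and the separation of a resonant term are standard devices of averaging theory; see for instance \cite[Section~2]{BV} for the former in the context of LIA. What we add is to keep the whole vector equation and to read all three expansions from it.

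Section~\ref{proofs} contains the proofs. Theorem~\ref{main} is proved by the end of Subsection~\ref{asym}, and Theorem~\ref{converse} in Subsection~\ref{scat}. The counterexamples are in Section~\ref{further}. The only outside facts we use are existence, uniqueness and continuous dependence for ordinary differential equations.

As for notation, $\en=(0,0,1)$, so that $\A\vn=a\,\en\times\vn$. Matrices and the cross product are extended to $\C^3$ by complex linearity, $|\cdot|$ is the Hermitian norm, and a bar denotes complex conjugation.

\section{Proofs of the Theorems}\label{proofs}

Equation \eqref{ode} preserves $|\Tn|$, so its solutions with $|\Tn|=1$ are global. Along them $((\I+\A)\Gn\cdot\Tn)'=(\I+\A)\Tn\cdot\Tn=1$. Hence the second condition in \eqref{norm} says that
\begin{equation}\label{dot}
 (\I+\A)\Gn\cdot\Tn=s
\end{equation}
for one, and then for every, $s$. Put $\Wn=\Tn\times\Tn'$, so that $\Zn=\Tn'-i\Wn$, $\Tn'=\Wn\times\Tn$ and $|\Wn|=c$.

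\begin{lemma}\label{ident}
Every profile satisfies
\begin{gather}
 (\I+\A)\Gn=s\Tn+2\Wn,\label{id1}\\
 c^2=-aT_3-\alpha,\label{id2}\\
 \Zn'=\frac{is}2\,\Zn+\Phi(\Tn),\qquad\text{where}\quad
 \Phi(\vn)=\Big(\frac32av_3+\alpha\Big)\vn-\frac a2\,\en-\frac i2\,\A\vn.\label{id3}
\end{gather}
\end{lemma}

\begin{proof}
The cross product of $\Tn$ with \eqref{ode}, together with \eqref{dot}, gives \eqref{id1}. Its derivative is
\begin{equation}\label{dW}
 2\Wn'=\A\Tn-s\Tn'.
\end{equation}
Therefore $(c^2)'=2\Wn\cdot\Wn'=\Wn\cdot\A\Tn=a\,\en\cdot(\Tn\times\Wn)=-aT_3'$. This is \eqref{id2}, because $2c(0)=|(\I+\A)\Gn(0)|$ by \eqref{id1}. Finally, by \eqref{dW},
\[
 \Tn''=\Wn'\times\Tn+\Wn\times\Tn'=\frac s2\,\Wn+\frac12\,\A\Tn\times\Tn-c^2\Tn .
\]
Insert \eqref{id2} and $\A\Tn\times\Tn=aT_3\Tn-a\,\en$, and subtract $i\Wn'$ using \eqref{dW}. The result is \eqref{id3}.
\end{proof}

All our oscillatory integrals are estimated by the next lemma.

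\begin{lemma}\label{osc}
Let $\lambda\in\R\setminus\{0\}$ and $k,s\ge1$. Let $x$ be a $C^1$ function, scalar or vector valued, such that
\[
 |x(\sigma)|\le M\sigma^{1-k},\qquad |x'(\sigma)-i\lambda\sigma x(\sigma)|\le M\sigma^{-k}
 \qquad\text{for }\sigma\ge s.
\]
Then the improper integral $\int_s^\infty x\,d\sigma$ converges, and its norm is at most $3M|\lambda|^{-1}s^{-k}$.
\end{lemma}

\begin{proof}
Integrate the identity $i\lambda x=(x/\sigma)'+x/\sigma^2-(x'-i\lambda\sigma x)/\sigma$. Its last two terms are each bounded by $M\sigma^{-k-1}$.
\end{proof}

If $\Gn(s)$ is a profile, then $-\Gn(-s)$ is a profile with the same $\alpha$. Its tangent, normal and binormal are $\Tn(-s)$, $-\nn(-s)$ and $-\bn(-s)$. The statements at $+\infty$ for this curve are the statements at $-\infty$ for $\Gn$, with $\Vn^-$ replaced by $-\Vn^-$. So we only consider $s\to+\infty$, and we write $\Bn$, $\Vn$, $\gamma$, $c_\infty$ for $\Bn^+$, $\Vn^+$, $\gamma_+$, $c_{+\infty}$. From now on $s\ge1$, and both $C$ and the constants in $O(\cdot)$ depend only on $a$ and $\alpha$.

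\subsection{Convergence to the spiral}

The matrix $\RR(s)=e^{\A\log s}$ is a rotation about $\en$. It commutes with $\A$ and $\Phi$, and it preserves cross products. Set
\[
 \gn=\RR^{-1}\Gn/s,\qquad \pn=\RR^{-1}\Tn,\qquad \wn=\RR^{-1}\Wn,\qquad \zn=\RR^{-1}\Zn .
\]
Then $|\pn|=1$ and $2\wn=2\re(i\zn)=i(\zn-\bar\zn)$, while $|\zn|^2=2c^2\le 2(|a|+|\alpha|)$ by \eqref{id2}. Equations \eqref{id1} and \eqref{id3} become
\begin{gather}
 \pn=(\I+\A)\gn-\frac{2\wn}s,\qquad \gn'=-\frac{2\wn}{s^2},\label{sys1}\\
 \zn'=\frac{is}2\,\zn-\frac1s\,\A\zn+\Phi(\pn).\label{sys2}
\end{gather}
Also $\Tn\times\Zn=\Wn+i\Tn'=i\Zn$. Expanding $\A\zn=-ia\,\en\times(\pn\times\zn)$, we thus have
\begin{equation}\label{alg}
 \pn\times\zn=i\zn,\qquad \A\zn=ia\,(p_3\zn-z_3\pn).
\end{equation}

By \eqref{sys1}, $\gn$ has a limit $\An^+$ and $\pn$ tends to $\Bn=(\I+\A)\An^+$, which is therefore a unit vector. More precisely,
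\begin{equation}\label{gint}
 \gn=\An^++2\int_s^\infty\frac{\wn}{\sigma^2}\,d\sigma,\qquad
 \pn=\Bn-\frac{2\wn}s+2(\I+\A)\int_s^\infty\frac{\wn}{\sigma^2}\,d\sigma .
\end{equation}
By \eqref{id2}, $c^2$ tends to $c_\infty^2=-aB_3-\alpha$.

Since $\zn'=\frac{is}2\zn+O(1)$ by \eqref{sys2}, Lemma~\ref{osc} applies to $x=\zn/s^k$ and gives
\begin{equation}\label{avg}
 \int_s^\infty\frac{\zn}{\sigma^k}\,d\sigma=O(s^{-k}),\qquad k=2,4.
\end{equation}
The same bounds follow for $\bar\zn$ and $\wn$. Hence \eqref{gint} yields
\begin{equation}\label{pexp}
 \pn=\Bn-\frac{2\wn}{s}+O(s^{-2})=\Bn-\frac is(\zn-\bar\zn)+O(s^{-2}).
\end{equation}

\subsection{Asymptotics}\label{asym}

Let $\LL$ be the differential of $\Phi$ at $\Bn$. It is the constant matrix given by
\[
 \LL\vn=\Big(\frac32aB_3+\alpha\Big)\vn+\frac32av_3\Bn-\frac i2\,\A\vn .
\]

\begin{proposition}\label{linear}
With $\gamma=3aB_3+\alpha$ and $\phi(s)=s^2/4-\gamma\log s$,
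\begin{equation}\label{master}
 \zn'=i\phi'\zn+\Phi(\Bn)+\frac is\,\LL\bar\zn+O(s^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{pexp}, $\Phi(\pn)=\Phi(\Bn)-\frac is\LL(\zn-\bar\zn)+O(s^{-2})$. So \eqref{sys2} reads
\[
 \zn'=\frac{is}2\,\zn-\frac1s(\A+i\LL)\zn+\Phi(\Bn)+\frac is\,\LL\bar\zn+O(s^{-2}).
\]
By \eqref{alg} and \eqref{pexp}, $\A\zn+iaz_3\Bn=iaB_3\zn+O(1/s)$. Therefore
\begin{equation}\label{res}
 (\A+i\LL)\zn=i\Big(\frac32aB_3+\alpha\Big)\zn+\frac32(\A\zn+iaz_3\Bn)=i\gamma\zn+O(1/s).
\end{equation}
As $\phi'=s/2-\gamma/s$, this proves \eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with \emph{(iii)}. By \eqref{master},
\[
 (e^{-i\phi}\zn)'=e^{-i\phi}\,\Phi(\Bn)+i\LL\,\frac{e^{-i\phi}\bar\zn}{s}+O(s^{-2}).
\]
Lemma~\ref{osc} with $k=1$ applies to $x=e^{-i\phi}$ with $\lambda=-1/2$, and to $x=e^{-i\phi}\bar\zn/s$ with $\lambda=-1$. So the integral of the right-hand side over $[s,\infty)$ converges and is $O(1/s)$. Thus $e^{-i\phi}\zn$ has a limit $\Vn$, and
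\begin{equation}\label{zexp}
 \zn=e^{i\phi}\Vn+O(1/s).
\end{equation}
Passing to the limit in $\pn\times\zn=i\zn$ gives $\Bn\times\Vn=i\Vn$. Taking norms in \eqref{zexp} gives $|\Vn|=\sqrt2\,c_\infty$ and $c=c_\infty+O(1/s)$. Consequently, for large $s$,
\begin{equation}\label{frenet}
 \Tn'=c_\infty\nn+O(1/s),\qquad \Wn=c_\infty\bn+O(1/s),
\end{equation}
also when $c_\infty=0$. Together with \eqref{zexp}, this is the expansion in \emph{(iii)}.

The map $\vn\mapsto\Bn\times\vn$ has the simple eigenvalues $0,i,-i$. If $\A\Bn\neq\mathbf 0$, then $\En=\A\Bn\times\Bn-i\A\Bn$ is an eigenvector for $i$, and $|\En|=\sqrt2\,|\A\Bn|$. Hence $\Vn=\mu\En$ with $|\mu|=c_\infty/|\A\Bn|$. Since $|\A\Bn|^2=a^2(1-B_3^2)$, we have $b_+=c_\infty|\A\Bn|$, and \eqref{Vform} follows.

Part \emph{(ii)} is \eqref{pexp} combined with \eqref{frenet}. Parts \emph{(ii)} and \emph{(iii)} exhibit $\Bn$ and $\Vn$ as limits, so these vectors are unique.

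For \emph{(i)}, we use \eqref{master} once more:
\[
 \Big(\frac{\zn}{s^3}\Big)'=\frac{i\zn}{2s^2}+\frac{\Phi(\Bn)}{s^3}
 +\frac{i\LL\bar\zn-(3+i\gamma)\zn}{s^4}+O(s^{-5}).
\]
Integrate over $[s,\infty)$ and take real parts. The third term on the right contributes $O(s^{-4})$ by \eqref{avg}. The first contributes $(\gn-\An^+)/4$ by \eqref{gint}. Hence
\[
 \gn=\An^+-\frac{2\re\Phi(\Bn)}{s^2}-\frac{4\re\zn}{s^3}+O(s^{-4}).
\]
Here $\RR\re\zn=\Tn'$, and
\[
 -2\re\Phi(\Bn)=a\,\en-(3aB_3+2\alpha)\Bn=2c_\infty^2\Bn-\A\Bn\times\Bn .
\]
Multiplying by $s\RR$ and using \eqref{frenet}, we obtain \emph{(i)}.

Finally, assume that $\Bn=\pm\en$ and $c_\infty=0$. Then $c^2=a(B_3-p_3)$ by \eqref{id2}, and $|\pn-\Bn|^2=2|B_3-p_3|$. Thus $c\le C|\pn-\Bn|$. Let $m(s)=\sup_{\sigma\ge s}c(\sigma)$, which is finite and non-increasing. By \eqref{gint}, $|\pn(s)-\Bn|\le Cm(s)/s$. It follows that $m(s)\le Cm(s)/s$, so $m$ vanishes for large $s$. There \eqref{gint} gives $\gn=\An^+=\Bn$, that is, $\Gn(s)=s\Bn$. Since $s\Bn$ is itself a solution of \eqref{ode}, the two agree on $\R$. This proves \emph{(iv)}.
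\end{proof}

\subsection{Scattering problem for the profile}\label{scat}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Theorem~\ref{main}, a profile with the data $(\Bn,\Vn)$ must have $\alpha=-aB_3-|\Vn|^2/2$. We fix this value of $\alpha$, and the corresponding $\Phi$, $\LL$, $\gamma$ and $\phi$.

\smallskip
\noindent\textbf{Existence.} For each integer $j\ge1$ put
\[
 \Tn_*=\RR(j)\Bn,\qquad \Zn_*=e^{i\phi(j)}\RR(j)\Vn,\qquad \Wn_*=-\im\Zn_* .
\]
From $\Tn_*\times\Zn_*=i\Zn_*$ we get $\Wn_*\cdot\Tn_*=0$ and $\re\Zn_*=\Wn_*\times\Tn_*$. Let $\Gn^{(j)}$ be the solution of \eqref{ode} with $\Gn'=\Tn_*$ and $(\I+\A)\Gn=j\Tn_*+2\Wn_*$ at $s=j$. It satisfies \eqref{dot} at $s=j$, so it is a profile. By \eqref{id1},
\[
 \pn^{(j)}(j)=\Bn,\qquad \zn^{(j)}(j)=e^{i\phi(j)}\Vn .
\]
By \eqref{id2}, all these profiles have the value of $\alpha$ fixed above. Hence \eqref{pexp} and \eqref{zexp} give, with $C$ independent of $j$,
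\begin{equation}\label{unif}
 |\pn^{(j)}(s)-\Bn^{(j)}|+|\zn^{(j)}(s)-e^{i\phi^{(j)}(s)}\Vn^{(j)}|\le C/s,\qquad s\ge1.
\end{equation}
Take $s=j$. We first get $|\Bn^{(j)}-\Bn|\le C/j$, then $|\phi^{(j)}(j)-\phi(j)|\le C(\log j)/j$, and finally $\Vn^{(j)}\to\Vn$.

The initial data of $\Gn^{(j)}$ at $s=0$ are bounded, by \eqref{id1} and \eqref{id2}. Along a subsequence they converge to the initial data of a profile $\Gn$ with the same $\alpha$. By continuous dependence we may let $j\to\infty$ in \eqref{unif} for each fixed $s$. This gives $|\pn-\Bn|+|\zn-e^{i\phi}\Vn|\le C/s$, so $\Gn$ has the required data.

\smallskip
\noindent\textbf{Uniqueness.} Let $\Gn^{(1)}$ and $\Gn^{(2)}$ be profiles with the data $(\Bn,\Vn)$. Write $\delta\zn=\zn^{(1)}-\zn^{(2)}$, and similarly for the other quantities. Now let $m(s)=\sup_{\sigma\ge s}|\delta\zn(\sigma)|$. By \eqref{gint}, $\delta\pn=O(m/s)$, and then $\delta\zn'=\frac{is}2\delta\zn+O(m/s)$ by \eqref{sys2}. Lemma~\ref{osc}, with $x=\delta\zn/s^2$, $k=2$ and $M=Cm(s)$, improves the first bound to
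\[
 \delta\pn=-\frac is(\delta\zn-\overline{\delta\zn})+O(m/s^2).
\]
Since $\Phi$ is quadratic and both $\pn^{(1)}$ and $\pn^{(2)}$ equal $\Bn+O(1/s)$, we have
\[
 \Phi(\pn^{(1)})-\Phi(\pn^{(2)})=\LL\,\delta\pn+O(m/s^2).
\]
For the same reason, \eqref{alg} gives $\A\,\delta\zn+ia\,\delta z_3\,\Bn=iaB_3\,\delta\zn+O(m/s)$. So $(\A+i\LL)\delta\zn=i\gamma\,\delta\zn+O(m/s)$, as in \eqref{res}. Inserting these relations in the difference of the two equations \eqref{sys2}, we find
\[
 (e^{-i\phi}\delta\zn)'=i\LL\,\frac{e^{-i\phi}\,\overline{\delta\zn}}{s}+O(m/s^2).
\]
By \eqref{zexp}, $\delta\zn\to\mathbf 0$. Integrate over $[s,\infty)$ and apply Lemma~\ref{osc} with $\lambda=-1$, $k=1$ and $M=Cm(s)$. We get $|\delta\zn(s)|\le Cm(s)/s$, and hence $m(s)\le Cm(s)/s$. So $\delta\zn=\mathbf 0$ for large $s$. By \eqref{gint} the two profiles agree for large $s$, and therefore everywhere.
\end{proof}

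\section{Further results}\label{further}

\subsection{Profiles whose tangent tends to the axis of rotation}

Part \emph{(iv)} of \cite[Theorem~1]{GV} asserts that, for $a\neq0$, the condition $|B_3^+|=1$ alone forces $\Gn$ to be a line. This fails for every $a$.

\begin{proposition}\label{counter}
Let $a\in\R$, $\varepsilon\in\{1,-1\}$ and $\kappa>0$. There is a profile with $\Bn^+=\varepsilon\en$ and $c_{+\infty}=\kappa$. In particular, it is not a straight line.
\end{proposition}

\begin{proof}
The vector $\Vn=\kappa(1,-i\varepsilon,0)$ satisfies $\varepsilon\en\times\Vn=i\Vn$ and $|\Vn|^2=2\kappa^2$. Apply the existence part of Theorem~\ref{converse}.
\end{proof}

\begin{remark}
To exclude $c_{+\infty}\neq0$, the argument in \cite{GV} lets $s\to+\infty$ in the identity
\[
 c(\nn-i\bn)=\Big(\frac{dc^2}{ds}-2ic^2\Big(\tau-\frac s2\Big)\Big)\,
 \frac{\A\Tn\times\Tn-i\A\Tn}{|\A\Tn|^2},
\]
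where $\tau$ is the torsion. The first factor on the right has modulus $c\,|\A\Tn|$ and does tend to zero. The second, however, has norm $\sqrt2/|\A\Tn|$, so nothing follows about $c$.
\end{remark}

\subsection{Oscillations of the curvature}

In \cite{GV} the oscillating term of the curvature is computed first and is then used to prove \emph{(i)}. Here it is a consequence of the theorem. Let $a\neq0$ and $|B_3^\pm|\neq1$. By \eqref{id2} and \emph{(ii)},
\[
 c^2=c_{\pm\infty}^2+\frac{2a\,c_{\pm\infty}\,\bn\cdot\en}{s}+O(s^{-2}).
\]
By \eqref{Vform}, $aV_3^\pm=-b_\pm e^{ia_\pm}$. Taking the third component in \emph{(iii)}, we conclude that
\[
 c^2(s)=c_{\pm\infty}^2+\frac{2b_\pm}{s}\sin(\phi(s)+a_\pm)+O(s^{-2}),\qquad s\to\pm\infty .
\]

\end{document}
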